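# A short proof of the Ben Arous–Kivimae saddle-point formula for the elastic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Kivimae expressed the free energy of the elastic manifold as a variational problem with one radius and one overlap path per lattice site. In a second paper they proved that it equals a scalar functional evaluated at the unique solution of two saddle-point equations. We give a short, deterministic, self-contained proof of this second theorem. Both bounds follow from one monotonicity property of the lattice Green function. We also give a short proof that the saddle point describes the radius and the overlap distribution of the Gibbs measure.

## 1. Introduction

### 1.1 The model and the two variational problems

Let $\Omega=(\mathbb Z/L\mathbb Z)^d$ and $n=|\Omega|$. Fix $\beta,\mu,t>0$ and $h\in\mathbb R$. Put $D=-t\Delta$, where $\Delta$ is the graph Laplacian. Thus $D$ is positive semidefinite and translation invariant, $D\mathbf 1=0$, and $D_{xy}\le0$ for $x\ne y$. Let
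$$B(r)=\int_0^\infty e^{-\lambda^2r}\,\nu(d\lambda),\qquad g(r)=-2B'(2r),$$
where $\nu$ is a finite measure on $(0,\infty)$ with $\int e^{\varepsilon\lambda^2}\nu(d\lambda)<\infty$ for some $\varepsilon>0$.

Write $(u,u')_N=u\cdot u'/N$ on $\mathbb R^N$. Let $V_x$, $x\in\Omega$, be independent centered Gaussian fields with covariance $NB(\|u-u'\|_N^2)$. The elastic manifold has Hamiltonian
$$H(u)=\frac12\sum_{x,y}(\mu I+D)_{xy}\,u(x)\cdot u(y)+\sum_xV_x(u(x))+\sqrt N\,h\sum_xu_1(x)$$
on $(\mathbb R^N)^\Omega$, partition function $Z=\int e^{-\beta H}du$, and Gibbs average $\langle\cdot\rangle$.

For $\mathbf k\in\mathbb R^\Omega$ write $D+\mathbf k=D+\operatorname{diag}(\mathbf k)$. For $\mathbf v\in(0,\infty)^\Omega$ define
$$\widehat\Lambda(\mathbf v)=\frac1n\min_{\mathbf k:\ D+\mathbf k\succ0}\big\{\mathbf k\cdot\mathbf v-\log\det(D+\mathbf k)\big\}.$$
The function being minimized is strictly convex, and its sublevel sets are compact by Hadamard's inequality. Its minimizer $\mathbf K(\mathbf v)=(K_x(\mathbf v))_x$ is characterized by the condition that $G=(D+\mathbf K(\mathbf v))^{-1}$ has diagonal $\mathbf v$. The entrywise square $G\circ G$ is positive definite by the Schur product theorem. By the inverse function theorem, $\mathbf K$ is smooth and
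$$n\nabla\widehat\Lambda=\mathbf K,\qquad \nabla\mathbf K=-(G\circ G)^{-1}.\tag{1}$$

By translation invariance, $K_x(v\mathbf 1)=K(v)$, where $K$ is the inverse of
$$R(k)=\tfrac1n\operatorname{Tr}(D+kI)^{-1}.$$
Both $R$ and $K$ are decreasing, strictly convex bijections of $(0,\infty)$. Put $\Lambda(v)=\widehat\Lambda(v\mathbf 1)$, so that $\Lambda'=K$.

**The multi-site problem.** Let $\mathbf q\in(0,\infty)^\Omega$ have average $\bar q$. An *admissible pair* $(\zeta,\Phi)$ consists of a probability measure $\zeta$ on $[0,\bar q]$ and nondecreasing maps $\Phi_x:[0,\bar q]\to[0,q_x]$ such that

- $\frac1n\sum_x\Phi_x(s)/q_x=s/\bar q$ for all $s$;
- for some *cutoff* $q_*$, we have $\zeta([0,q_*])=1$ and $\Phi_x(q_*)<q_x$ for all $x$.

In particular, $\Phi$ is a Lipschitz path from $0$ to $\mathbf q$. Set
$$m(s)=\zeta([0,s]),\qquad \delta_x(s)=\int_s^{\bar q}m\,\Phi_x'=\int\big(q_x-\Phi_x(s\vee s')\big)\,\zeta(ds'),$$
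and define
$$\begin{aligned}2\widehat{\mathcal P}_{\mathbf q}(\zeta,\Phi)={}&\log\frac{2\pi}\beta+\frac{\beta h^2}\mu+\widehat\Lambda(\beta\boldsymbol\delta(q_*))\\&+\frac1n\sum_x\Big[-\beta\mu q_x+\beta\int_0^{q_*}K_x(\beta\boldsymbol\delta)\,\Phi_x'+\beta^2\int_0^{\bar q}m\,g(q_x-\Phi_x)\,\Phi_x'\Big].\end{aligned}\tag{2}$$
By (1), this does not depend on the cutoff. Let
$$W(\mathbf q)=\inf_{(\zeta,\Phi)}\widehat{\mathcal P}_{\mathbf q}(\zeta,\Phi),\qquad F_\Omega=\sup_{\mathbf q\in(0,\infty)^\Omega}W(\mathbf q).$$
Ben Arous and Kivimae [1, Theorem 1.3] proved that $(nN)^{-1}\log Z\to F_\Omega$ as $N\to\infty$, almost surely and in expectation.

**The scalar problem.** For $q>0$, let $\mathscr Y(q)$ be the set of probability measures with compact support in $[0,q)$. Take $\mathbf q=q\mathbf 1$ and $\Phi_x(s)=s$ in (2). With $\delta(s)=\int_s^qm$, this gives
$$\begin{aligned}2\mathcal P_q(\zeta)={}&\log\frac{2\pi}\beta+\frac{\beta h^2}\mu-\beta\mu q+\Lambda(\beta(q-q_*))\\&+\beta\int_0^{q_*}K(\beta\delta(s))\,ds+\beta^2\int_0^qm(s)g(q-s)\,ds.\end{aligned}$$
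For $0\le s<q$ put
$$F_{q,\zeta}(s)=g(q-s)+\int_0^sK'(\beta\delta(\tau))\,d\tau,\qquad f_{q,\zeta}(s)=\int_0^sF_{q,\zeta}.$$
These are the definitions of [1, 2], with evident misprints corrected.

### 1.2 Results

The following is the main theorem of [2], stated there in two forms as Theorems 1.4 and 1.5.

**Theorem 1.** *There is exactly one pair $(q,\zeta)=(q_c,\zeta_c)$ with $q>0$ and $\zeta\in\mathscr Y(q)$ that solves*
$$\beta\int_0^q\zeta([0,s])\,ds=R(\mu),\tag{E1}$$
$$\zeta\Big(\Big\{s:\ f_{q,\zeta}(s)=\sup_{0<s'<q}f_{q,\zeta}(s')\Big\}\Big)=1.\tag{E2}$$
*Moreover,*
$$F_\Omega=\mathcal P_{q_c}(\zeta_c)=\sup_{q>0}\ \inf_{\zeta\in\mathscr Y(q)}\mathcal P_q(\zeta).$$

We also prove the interpretation of the saddle point given in [2, Theorem 1.6].

**Theorem 2.** *For every $x\in\Omega$ and every bounded continuous function $\varphi$, as $N\to\infty$,*
$$\mathbb E\Big\langle\Big|\|u(x)\|_N^2-q_c-\frac{h^2}{\mu^2}\Big|\Big\rangle\to0,\qquad \mathbb E\big\langle\varphi\big((u(x),u'(x))_N\big)\big\rangle\to\int\varphi\Big(s+\frac{h^2}{\mu^2}\Big)\zeta_c(ds),$$
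*where $u,u'$ are independent samples from the Gibbs measure.*

### 1.3 Previous work and what is new

The only earlier proof of Theorem 1 that I know is in [2, Sections 2–4]. It has three parts.

1. It shows that minimizers are site-symmetric by passing to generic spherical spin glasses. This uses the spherical Parisi formula of [1], its differentiability, the identification of minimizers with limiting overlap laws, and a density argument.
2. It derives Euler–Lagrange equations for the multi-site functional, together with existence of minimizers and bounds on their supports.
3. It uses these to prove that $W$ is concave and has a unique maximizer.

Related symmetry reductions for other models are due to Bates and Sohn [3] and Issa [7]. Chen, Issa and Mourrat [4] recently found a convex structure in the multi-species Crisanti–Sommers formula. Their entropy term is a sum over species, whereas in (2) the entropy term is what couples the sites.

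The contribution here is a proof that replaces all three parts by two explicit inequalities.

- **Symmetrization** (Proposition 5). At constant radius, replacing any admissible pair by the average of its one-site marginals does not increase (2).
- **Truncation** (Proposition 6). For every $\mathbf q$, truncating the scalar solution gives an admissible pair of value at most $\mathcal P_{q_c}(\zeta_c)$.

Both rest on the fact that $K_x$ is nondecreasing in the other coordinates, which uses the signs of the entries of the Laplacian. We never need a multi-site minimizer or the concavity of $W$.

Theorem 1 is an identity between explicit variational problems. Its proof, in Sections 2–5, uses no result of [1] or [2] and no spin-glass theory. The only properties of $g$ it uses are that $g$ is bounded, continuous and nonnegative, so the identity holds even when $B$ is not a covariance. As in [2], the interpretation of $F_\Omega$ as a free energy is the theorem of [1], which we do not reprove. Theorem 2 is proved separately in Section 6 from the two main theorems of [1].

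We keep two ideas from [2]: translating the measure when the radius changes, and, for Theorem 2, perturbing one $p$-spin component on a thin shell.

### 1.4 Reductions

Replacing $(D,\mu,h,B)$ by $(\beta D,\beta\mu,\beta h,\beta^2B)$ turns $\mathbf K(\mathbf v)$ into $\beta\mathbf K(\beta\mathbf v)$ and $\widehat\Lambda(\mathbf v)$ into $\widehat\Lambda(\beta\mathbf v)-\log\beta$. This reduces both theorems to $\beta=1$. The field $h$ only adds a constant to the functionals. We therefore take $\beta=1$ and, until the last step of Section 6, $h=0$. We write $R_0=R(\mu)$.

By Fubini's theorem, the last integral in (2), which we call the *disorder term* at $x$, equals
$$B(0)-\int B\big(2(q_x-\Phi_x)\big)\,d\zeta.\tag{3}$$
Hence (2) depends on $\Phi$ only through its restriction to $[0,q_*]$.

The first admissibility condition only fixes the parametrization of the path, and (2) is invariant under reparametrization. We may therefore specify a trial pair by a monotone polygonal path from $0$ to $\mathbf q$ and a probability measure on that path, supported where $\Phi_x<q_x$ for all $x$.

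## 2. Two inequalities for $\mathbf K$

Inequalities between vectors are coordinatewise.

**Lemma 3.**

(a) *If $\mathbf v\le\mathbf v'$ and $v_x=v_x'$, then $K_x(\mathbf v)\le K_x(\mathbf v')$.*

(b) *$\frac1n\sum_xK_x(\mathbf v)\ge K\big(\frac1n\sum_xv_x\big)$.*

By (1), part (a) is a case of the fact that the entrywise square of an inverse $M$-matrix is an inverse $M$-matrix. This was conjectured by Neumann and proved by S. Chen [5]. We include a direct proof, in the spirit of Dellacherie, Martínez and San Martín [6].

*Proof.* Let $M=D+\mathbf K(\mathbf v)$ and $G=M^{-1}$.

(a) For large $c$ we have $G=\sum_{j\ge0}c^{-j-1}(cI-M)^j$, and $cI-M$ has nonnegative entries. Since the torus is connected, all entries of $G$ are positive.

Fix $y$ and let $w=(G\circ G)^{-1}e_y$. By (1), $\partial_yK_x=-w_x$. It thus suffices to show that $w_x\le0$ for $x\ne y$. Put
$$\psi_i=G_{iy},\qquad A_{xz}=\psi_x\sum_iM_{xi}\frac{G_{iz}^2}{\psi_i}.$$
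For $x\ne z$, write $\theta_i=G_{iz}/\psi_i$. Since $MG=I$ and $M_{xi}\le0$ for $i\ne x$,
$$\frac{A_{xz}}{\psi_x}=\sum_iM_{xi}\psi_i(\theta_i-\theta_x)^2+2\theta_x(MG)_{xz}-\theta_x^2(MG)_{xy}\le0.$$
Since $M\psi=e_y$, the column sums are $\sum_xA_{xz}=G_{yz}^2/\psi_y>0$. For $x\ne y$ we also have
$$A_{xy}=0,\qquad (Aw)_x=\psi_xM_{xy}/\psi_y\le0.$$

Suppose that $S=\{x\ne y:w_x>0\}$ is nonempty, and put $c_z=\sum_{x\in S}A_{xz}$. Then $c_z>0$ for $z\in S$, $c_y=0$, and $c_z\le0$ for all other $z$. Hence $\sum_zc_zw_z>0$. But this sum equals $\sum_{x\in S}(Aw)_x\le0$, a contradiction.

(b) The average of $M$ over all translations of the torus is $D+\bar kI$, where $\bar k=\frac1n\sum_xK_x(\mathbf v)$. This matrix is positive definite, so $\bar k>0$. Convexity of $M\mapsto\operatorname{Tr}M^{-1}$ gives $R(\bar k)\le\frac1n\operatorname{Tr}G=\frac1n\sum_xv_x$. Now apply the decreasing function $K$. ∎

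## 3. The scalar equations

Part (a) below is the usual optimality criterion for functionals of Crisanti–Sommers type, as in Talagrand [9].

**Lemma 4.**

(a) *$\mathcal P_q$ is strictly convex on $\mathscr Y(q)$, and $\zeta$ minimizes it if and only if (E2) holds.*

(b) *The system (E1)–(E2) has a solution.*

*Proof.* (a) The map $\zeta\mapsto\delta$ is affine and injective, and $K$ is strictly convex. This gives strict convexity. Using a common cutoff for $\zeta$ and $\tilde\zeta$, Fubini's theorem gives
$$\frac{d}{d\eta}\Big|_{\eta=0^+}2\mathcal P_q\big(\zeta+\eta(\tilde\zeta-\zeta)\big)=\int_0^{q_*}F_{q,\zeta}\,(\tilde m-m)=\int f_{q,\zeta}\,d\zeta-\int f_{q,\zeta}\,d\tilde\zeta.\tag{4}$$
This is nonnegative for all $\tilde\zeta$ exactly when (E2) holds.

(b) Let $\gamma=\sup g$ and $\varepsilon_0=R(\mu+\gamma)\le R_0$, and take $q\ge R_0$. Since $\delta(\tau)\le q-\tau$ and $K'$ is increasing, every $\zeta\in\mathscr Y(q)$ satisfies
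$$F_{q,\zeta}(s)\le\gamma+K(q)-K(q-s)<0\qquad\text{for }q-\varepsilon_0<s<q.\tag{5}$$
The functional $\mathcal P_q$ is weakly continuous on the compact set of probability measures on $[0,q-\varepsilon_0]$. It therefore has a unique minimizer $\zeta_q$ there. By (4), $\zeta_q$ is carried by the maximizers of $f_{q,\zeta_q}$ on that interval. By (5), it satisfies (E2).

Represent measures on $[0,q-\varepsilon_0]$ as dilates of measures on $[0,1]$. The functional is then jointly continuous in $q$ and the measure, so compactness and uniqueness show that $q\mapsto\zeta_q$ is continuous. Hence the left side of (E1),
$$b(q)=q-\int s\,\zeta_q(ds),$$
is continuous. Clearly $b(R_0)\le R_0$.

Whenever $b(q)\le R_0$, we have $\delta\le R_0$ and so $F_{q,\zeta_q}(s)\le\gamma+sK'(R_0)$. Then (E2) confines $\zeta_q$ to $[0,C]$ with $C=\gamma/|K'(R_0)|$, which forces $q\le R_0+C$. Thus $b(q)>R_0$ for large $q$, and the intermediate value theorem gives (E1). ∎

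## 4. Symmetrization

**Proposition 5.** *Let $(\zeta,\Phi)$ be admissible for $\mathbf q=q\mathbf 1$. Let $\zeta_x$ be the image of $\zeta$ under $\Phi_x$, and put $\bar\zeta=\frac1n\sum_x\zeta_x$. Then*
$$\widehat{\mathcal P}_{q\mathbf 1}(\zeta,\Phi)\ge\mathcal P_q(\bar\zeta).$$
*Consequently $W(q\mathbf 1)=\inf_{\mathscr Y(q)}\mathcal P_q$ for every $q>0$.*

*Proof.* Choose $T$ with $\max_x\Phi_x(q_*)<T<q$. Redefine $\Phi$ to be affine on $[q_*,T]$ and on $[T,q]$, with $\Phi(T)=T\mathbf 1$. This preserves admissibility and changes neither side of the inequality.

Use $T$ as the cutoff on both sides. The $\Lambda$ terms then agree, and the disorder terms agree by (3). Only the $K$ terms remain to be compared. Put
$$m_x(\tau)=\zeta_x([0,\tau]),\qquad a_x(\tau)=\int_\tau^qm_x=\int\big(q-\tau\vee\Phi_x(s')\big)\,\zeta(ds').$$
Then $a_x(\Phi_x(s))=\delta_x(s)$, and $\frac1n\sum_xa_x$ is the function $\delta$ associated with $\bar\zeta$. By Lemma 3(b), it suffices to prove
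$$\sum_x\int_0^TK_x(\boldsymbol\delta(s))\,\Phi_x'(s)\,ds\ \ge\ \sum_x\int_0^TK_x(\mathbf a(\tau))\,d\tau.$$
Equivalently, we must show $\int_0^Tj\ge0$ for the bounded function
$$j(s)=\sum_x\big[K_x(\boldsymbol\delta(s))-K_x\big(\mathbf a(\Phi_x(s))\big)\big]\Phi_x'(s).$$

We first insert the weight $m$, which makes the first part of $j$ an exact derivative. We claim that
$$\int_0^sm\,j\ge0\qquad\text{for all }s\in[0,T].\tag{6}$$
We have $\delta_x'=-m\Phi_x'$ almost everywhere, and $m=m_x\circ\Phi_x$ wherever $\Phi_x'>0$. So (1) gives
$$\int_0^sm\,j=n\widehat\Lambda(\boldsymbol\delta(0))-n\widehat\Lambda(\boldsymbol\delta(s))-\sum_x\int_0^{\Phi_x(s)}K_x(\mathbf a(\tau))\,m_x(\tau)\,d\tau.$$
For fixed $s$, the stopped path $\mathbf c(\tau)=\big(a_y(\tau\wedge\Phi_y(s))\big)_y$ also runs from $\boldsymbol\delta(0)$ to $\boldsymbol\delta(s)$. Computing the increment of $\widehat\Lambda$ along this path, we get
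$$\int_0^sm\,j=\sum_x\int_0^{\Phi_x(s)}\big[K_x(\mathbf c(\tau))-K_x(\mathbf a(\tau))\big]\,m_x(\tau)\,d\tau.$$
In the $x$-th integral, $\mathbf c(\tau)\ge\mathbf a(\tau)$ with equality in coordinate $x$. Lemma 3(a) proves (6).

It remains to remove the weight. Let $s_0=\min\operatorname{supp}\zeta$. For $s<s_0$ we have $\boldsymbol\delta(s)=\mathbf a(0)\ge\mathbf a(\Phi_x(s))$, with equality in coordinate $x$. Thus $j\ge0$ on $[0,s_0)$, again by Lemma 3(a).

For $s_0<s<T$, the function $1/m$ is positive and nonincreasing on $[s,T]$. By the second mean value theorem and (6), there is $s'\in[s,T]$ such that
$$\int_s^Tj=\frac1{m(s)}\int_s^{s'}m\,j\ \ge\ -\frac1{m(s)}\int_0^sm\,j\ \ge\ -\int_{s_0}^s|j|.$$
Letting $s\downarrow s_0$ gives $\int_{s_0}^Tj\ge0$, and hence $\int_0^Tj\ge0$.

The last assertion follows because $\Phi_x(s)=s$ is an admissible choice. ∎

## 5. Truncation and the proof of Theorem 1

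Let $(q_c,\zeta_c)$ be any solution of (E1)–(E2). We describe $\zeta_c$ through the *gap* $r=q_c-s$. Put
$$\ell(r)=\int\min(r,q_c-s)\,\zeta_c(ds),\qquad r_+=q_c-\min\operatorname{supp}\zeta_c.$$
Then $\ell(r)=\delta(q_c-r)$ for $0\le r\le q_c$, and $\ell(r)=r$ for small $r$. By (E1), $\ell(r)\le R_0$, with equality exactly when $r\ge r_+$.

For $q>0$ define
$$2U(q)=\log2\pi+\Lambda(\varepsilon)-\mu\varepsilon+\int_\varepsilon^q\big[K(\ell(r))-\mu\big]\,dr+\int_0^qg(r)\ell'(r)\,dr,\tag{7}$$
where $\varepsilon>0$ is any number with $\ell(\varepsilon)=\varepsilon$. The choice does not matter, since $\Lambda'=K$. The substitution $r=q_c-s$ shows that $U(q_c)=\mathcal P_{q_c}(\zeta_c)$. Since $K(R_0)=\mu$ and $g\ge0$, the function $U$ is strictly increasing on $(0,r_+]$ and constant on $[r_+,\infty)$. In particular, $\max U=\mathcal P_{q_c}(\zeta_c)$.

**Proposition 6.** *For every $\mathbf q\in(0,\infty)^\Omega$,*
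$$W(\mathbf q)\le\frac1n\sum_xU(q_x)\le\mathcal P_{q_c}(\zeta_c).$$

*Proof.* We give every site the same gap, truncated at $q_x$. Take the path
$$\Phi_x=(q_x-r)_+,\qquad r\text{ decreasing from }\max_yq_y\text{ to }0.$$
As the measure, take the law of $r=\min(q_c-s,\max_yq_y)$ under $\zeta_c(ds)$. At the point with parameter $r$ we then have $\delta_y=\ell(r\wedge q_y)$ and, for almost every $r$, $m=\ell'(r)$.

Put the cutoff at $r=\varepsilon$, where $\varepsilon<\min_yq_y$ and $\ell(\varepsilon)=\varepsilon$. There $\boldsymbol\delta=\varepsilon\mathbf 1$. So (2) is the average over $x$ of (7) at $q=q_x$, except that $K(\ell(r))$ is replaced by $K_x\big((\ell(r\wedge q_y))_y\big)$. For $r\le q_x$, Lemma 3(a) gives
$$K_x\big((\ell(r\wedge q_y))_y\big)\le K_x(\ell(r)\mathbf 1)=K(\ell(r)).\qquad∎$$

**Proof of Theorem 1.** A solution exists by Lemma 4(b). For any solution $(q_c,\zeta_c)$, Lemma 4(a) and Propositions 5 and 6 give
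$$\mathcal P_{q_c}(\zeta_c)=\inf\mathcal P_{q_c}\le\sup_q\inf\mathcal P_q=\sup_qW(q\mathbf 1)\le F_\Omega\le\mathcal P_{q_c}(\zeta_c).$$
All these quantities are therefore equal.

For uniqueness, let $(q_c,\zeta_c)$ and $(q',\zeta')$ be solutions with $q'=q_c+\eta$ and $\eta\ge0$. Let $\zeta^\eta$ be the translate of $\zeta_c$ by $\eta$. The substitution $r=q'-s$ gives
$$\mathcal P_{q'}(\zeta^\eta)=U(q')=F_\Omega=\mathcal P_{q'}(\zeta').$$
Hence $\zeta'=\zeta^\eta$ by Lemma 4(a). Since the function $\delta$ of $\zeta^\eta$ equals $R_0$ on $[0,\eta]$,
$$F_{q',\zeta'}(s+\eta)=F_{q_c,\zeta_c}(s)+\eta K'(R_0).$$
Take $s\in\operatorname{supp}\zeta_c$. It maximizes $f_{q_c,\zeta_c}$ on $[0,q_c)$, so $F_{q_c,\zeta_c}(s)\le0$. If $\eta>0$, the right side above is negative. But then $s+\eta$ is an interior maximizer of $f_{q',\zeta'}$, so the left side is zero. Thus $\eta=0$, and the two solutions coincide. ∎

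## 6. The radius and the overlap

We now prove Theorem 2. If $B\equiv0$, then $q_c=R_0$, the measure $\zeta_c$ is the Dirac mass at $0$, and the theorem is the law of large numbers for a Gaussian measure. We assume from now on that $B\not\equiv0$, so $g>0$.

**Step 1: $W(\mathbf q)<F_\Omega$ unless $\mathbf q=q_c\mathbf 1$.** If some $q_x<r_+$, this follows from Proposition 6 and the strict monotonicity of $U$.

Suppose that $\mathbf q\ge r_+\mathbf 1$, and let $\boldsymbol\theta$ be a positive vector with $r_+\boldsymbol\theta\le\mathbf q$. Take the path that goes straight from $0$ to $\mathbf q-r_+\boldsymbol\theta$ and then follows $\mathbf q-r\boldsymbol\theta$ as $r\downarrow0$. Give $r$ the law of $q_c-s$ under $\zeta_c$. Then $\boldsymbol\delta=R_0\boldsymbol\theta$ on the first segment and $\boldsymbol\delta=\ell(r)\boldsymbol\theta$ on the second. So the value of this pair has the form
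$$J_{\mathbf q}(\boldsymbol\theta)=J(\boldsymbol\theta)+\frac1{2n}\sum_xq_x\big[K_x(R_0\boldsymbol\theta)-\mu\big],$$
with $J$ smooth and independent of $\mathbf q$. In particular $J_{\mathbf q}(\mathbf 1)=F_\Omega$.

Since $F_{q_c,\zeta_c}(0)=g(q_c)>0$, (E2) gives $r_+<q_c$. As $W(q_c\mathbf 1)=F_\Omega$, the point $\mathbf 1$ is an interior minimizer of $J_{q_c\mathbf 1}$, and $\nabla J_{q_c\mathbf 1}(\mathbf 1)=0$. For $\mathbf w=\mathbf q-q_c\mathbf 1\ne0$, (1) now gives
$$\frac d{d\eta}\Big|_{\eta=0}J_{\mathbf q}(\mathbf 1+\eta\mathbf w)=\frac{R_0}{2n}\,\mathbf w\cdot\nabla\mathbf K(R_0\mathbf 1)\,\mathbf w<0.$$
The choice $\boldsymbol\theta=\mathbf 1+\eta\mathbf w$ is allowed for small $\eta>0$, because $w_x<0$ whenever $q_x=r_+$. This proves the claim.

**Step 2: thin shells.** We use the spherical formula [1, Theorem 1.6] in the following form.

> Let each $\xi_x$ be a power series with nonnegative coefficients and radius of convergence greater than $q_x$. Restrict the model to the product of the spheres $\|u(x)\|_N^2=q_x$, with surface measure, and let $V_x$ have covariance $N\xi_x((u,u')_N)$. Then $(nN)^{-1}\mathbb E\log Z$ converges to the infimum of $\widehat{\mathcal P}_{\mathbf q}$, with the disorder term (3) replaced by $\xi_x(q_x)-\int\xi_x(\Phi_x)\,d\zeta$.

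In [1] this is stated for $\mathbf q=\mathbf 1$ and any positive semidefinite $D$. Rescaling $u(x)$ by $\sqrt{q_x}$ gives the form above. Indeed, the functions attached to the matrix $(\sqrt{q_xq_y}D_{xy})$ are $q_xK_x((q_yv_y)_y)$ and $\widehat\Lambda((q_yv_y)_y)-\frac1n\sum_y\log q_y$, and the last sum cancels against the change of surface measure.

Put $c_p=(-2)^pB^{(p)}/p!>0$. Expanding the exponential in the definition of $B$ gives
$$B(\|u-u'\|_N^2)=\sum_{p\ge0}c_p\big(\|u\|_N^2+\|u'\|_N^2\big)\,(u,u')_N^p,$$
and each summand is a positive semidefinite kernel on all of $\mathbb R^N$. We may thus realize each $V_x$ as a sum of independent components indexed by $p$.

Fix $p\ge1$, and let $H^\alpha$ be the Hamiltonian in which the $p$-th component at every site is multiplied by $\alpha$. On the spheres this corresponds to
$$\xi_x(s)=B(2(q_x-s))+(\alpha^2-1)c_p(2q_x)s^p.$$
Write $W_\alpha(\mathbf q)$ for the limiting spherical free energy, so that $W_1=W$.

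Let $S(\mathbf q,\varepsilon)$ be the shell on which $\big|\|u(x)\|_N^2-q_x\big|<\varepsilon$ for all $x$. For fixed $\alpha$ and $\mathbf q$, we claim that
$$\frac1{nN}\,\mathbb E\log\int_{S(\mathbf q,\varepsilon)}e^{-H^\alpha}du=W_\alpha(\mathbf q)+O(\varepsilon)+o(1),\tag{8}$$
uniformly for $1/N\le\varepsilon\le\frac12\min_xq_x$.

To see this, let $\pi$ be the radial projection onto the spheres. On the shell, the means and the covariances of $H^\alpha$ and $H^\alpha\circ\pi$ differ by $O(N\varepsilon)$. By Gaussian interpolation, so do their expected log-partition functions. The image under $\pi$ of Lebesgue measure on the shell is surface measure multiplied by
$$\prod_x\int_{q_x-\varepsilon}^{q_x+\varepsilon}\Big(\frac a{q_x}\Big)^{(N-1)/2}\frac{\sqrt N}{2\sqrt a}\,da=e^{O(N\varepsilon+\log N)}.$$
This proves (8).

**Step 3: the radius.** By the Gaussian Poincaré inequality, $\log\int_Se^{-H}du$ has variance at most $nNB(0)$ for each deterministic set $S$ of positive measure. Together with Step 1, (8) and [1, Theorem 1.3], this shows that every $\mathbf q\ne q_c\mathbf 1$ has a shell whose expected Gibbs mass tends to $0$. By a finite cover, the same holds for every compact set of squared radii in $(0,\infty)^\Omega\setminus\{q_c\mathbf 1\}$.

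For small radii, the volume of a ball gives
$$\mathbb E\int_{\|u(x)\|_N^2\le\eta}e^{-H}du\le(C\eta)^{N/2},$$
with $C$ independent of $\eta$ and $N$. Since $(nN)^{-1}\log Z\to F_\Omega$, Markov's inequality shows that this region has vanishing Gibbs mass when $\eta$ is small.

For large radii, put $Y=\frac\mu4\sum_x|u(x)|^2$. Then $\langle e^Y\rangle=Z_{\mu/2}/Z_\mu$, where the subscript denotes the mass. The function $\log^2$ is concave on $[e,\infty)$, so Jensen's inequality gives
$$\mathbb E\langle(1+Y)^2\rangle\le\mathbb E\big(1+\log Z_{\mu/2}-\log Z_\mu\big)^2=O(N^2).$$
Thus $\mathbb E\langle\|u(x)\|_N^4\rangle$ is bounded. This gives tightness and uniform integrability, and we conclude that $\mathbb E\big\langle\big|\|u(x)\|_N^2-q_c\big|\big\rangle\to0$.

**Step 4: the overlap.** We use the standard convexity argument; compare Panchenko [8]. Choose $\varepsilon_N\ge1/N$ tending to $0$ so slowly that $S=S(q_c\mathbf 1,\varepsilon_N)$ has expected Gibbs mass tending to $1$. Let $\phi_N(\alpha)$ be the left side of (8) for this shell. It is convex in $\alpha$. Testing $W_\alpha$ with $\zeta_c$ and $\Phi_x(s)=s$ gives
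$$\lim_N\phi_N(\alpha)\le F_\Omega+\frac{\alpha^2-1}2\,\kappa,\qquad \kappa=c_p(2q_c)\Big(q_c^p-\int s^p\,\zeta_c(ds)\Big),$$
with equality at $\alpha=1$. Difference quotients on both sides of $1$ then show that $\phi_N'(1)\to\kappa$.

Let $\langle\cdot\rangle_S$ denote the Gibbs average conditioned on $S$, and write $Q_{ij}=(u^i(x),u^j(x))_N$ for independent samples $u^1,u^2$. Gaussian integration by parts and translation invariance on $\Omega$ give
$$\begin{aligned}\phi_N'(1)&=\mathbb E\big\langle c_p(2Q_{11})Q_{11}^p-c_p(Q_{11}+Q_{22})Q_{12}^p\big\rangle_S\\&=c_p(2q_c)\big(q_c^p-\mathbb E\langle Q_{12}^p\rangle_S\big)+o(1).\end{aligned}$$
Hence $\mathbb E\langle Q_{12}^p\rangle_S\to\int s^p\,\zeta_c(ds)$ for every $p\ge1$. Since $Q_{12}$ is uniformly bounded on $S\times S$, its law converges to $\zeta_c$. The conditioning can be removed because $\mathbb E\langle\mathbf 1_S\rangle\to1$.

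**Step 5: the external field.** Complete the square, using $D\mathbf 1=0$ and the stationarity of $V_x$. In law, the Gibbs measure at field $h$ is the image of the one at field $0$ under
$$u(x)\mapsto u(x)-\sqrt N\,\frac h\mu\,e_1.$$
This shift adds $h^2/\mu^2$ to squared radii and overlaps, up to constant multiples of $u_1(x)/\sqrt N$ and $u_1'(x)/\sqrt N$. At zero field, rotation invariance gives $\mathbb E\langle u_1(x)^2\rangle=\mathbb E\langle\|u(x)\|_N^2\rangle=O(1)$. The extra terms therefore tend to $0$ in $L^2$, and Theorem 2 follows. ∎
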